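\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof of the Query-Sample Tradeoffs\\ for Revenue Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jin, Tang, Wang, and Zhang recently determined how value samples and pricing queries trade off when a seller learns a $(1-\eps)$-optimal price for one buyer. We give a short, self-contained proof of all their upper and lower bounds on this tradeoff, for MHR, regular, quasi-MHR, and quasi-regular distributions, with the same dependence on accuracy and confidence. The original proof imports optimal algorithms for noisy binary search, best-arm identification, and stochastic convex optimization. Ours uses only textbook inequalities. One three-point search serves both the regular and the MHR family, one line-crossing inequality gives every sample bound, and one divergence calculation gives every lower bound. The proof also settles the transition that was left open for quasi-regular distributions.
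\end{abstract}

\section{Introduction}

How much must a seller observe before she can post a nearly optimal price? In the basic model \cite{M81}, one buyer has a value $v$ drawn from an unknown distribution $F$ on $[0,\infty)$. A price $p$ earns $R(p)=p\Pr[v\ge p]$, and the benchmark is $r^*=\sup_p R(p)$. Call $p$ \emph{good} if $R(p)\ge(1-\eps)r^*$. An algorithm is \emph{$(\eps,\delta)$-PAC} for a family of distributions if, on each member, it outputs a good price with probability at least $1-\delta$. It may interleave two kinds of observation adaptively.
\begin{itemize}
\item \textbf{Sample access.} It sees a fresh value $v\sim F$.
\item \textbf{Pricing-query access.} It names a price $p$ and sees whether a fresh value is at least $p$.
\end{itemize}
Jin, Tang, Wang, and Zhang \cite{JTWZ26} answered the following question for four families of distributions, up to constant factors and apart from one transition region.
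\begin{quote}
\emph{Given a budget of samples, how many queries does a PAC algorithm need?}
\end{quote}
Their proof is long and rests on several specialized algorithms. We show that a few elementary lemmas are enough.

\subsection{PAC Learnability of Single-Buyer Revenue Maximization}

Write $L=\log(1/\delta)$. For a parameter $k\in[1,1/\eps]$, define a sample budget $S_k$ and a query budget $T_k$ as follows. The families are defined in Section~\ref{sec:prob}.
\begin{center}
\begin{tabular}{lll}
\toprule
Family & $S_k$ & $T_k$\\
\midrule
Quasi-regular & $\eps^{-3}L/k$ & $\eps^{-3}L\log(2k)$\\
Regular & $\eps^{-3}L$ & $\eps^{-3}L$\\
Quasi-MHR & $\eps^{-2}L/k$ & $k\,\eps^{-2}L$\\
MHR & $\eps^{-3/2}L$ & $\eps^{-2}L$\\
\bottomrule
\end{tabular}
\end{center}

\begin{theorem}[Query-Sample Tradeoffs]\label{thm:main}
There are absolute constants $c,C>0$ such that the following hold for each family, all $0<\eps,\delta\le1/4$, and all $k\in[1,1/\eps]$.
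\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Some $(\eps,\delta)$-PAC algorithm uses one sample and then at most $CT_{1/\eps}$ queries.
\item Some $(\eps,\delta)$-PAC algorithm uses at most $CS_1$ samples and no queries.
\item Some $(\eps,\delta)$-PAC algorithm uses at most $CS_k$ samples and then at most $CT_k$ queries.
\item Let $\eps\le1/128$, or $\eps\le1/48$ for the regular family. For every $(\eps,\delta)$-PAC algorithm there is a member of the family on which the expected number of samples exceeds $cS_k$ or the expected number of queries exceeds $cT_k$.
\end{enumerate}
The budgets in \textnormal{(i)--(iii)} hold on every execution.
\end{theorem}

\paragraph{Relation to the original statements.}
Theorem~\ref{thm:main} contains all the theorems of \cite[Sections~3--6 and Appendix~B]{JTWZ26}. Their quasi-MHR tradeoff is the case $k=\eps^{-\gamma}$ with $\gamma\in[0,1]$. Their quasi-regular lower bound, for $O(\eps^{-(3-\gamma)}L)$ samples with $\gamma>0$, follows from the case $k=\eps^{-\min\{\gamma,1\}}$. The quasi-regular row says slightly more than they prove: with $S$ samples, where $\eps^{-2}L\le S\le c\eps^{-3}L$, the query complexity is $\Theta\bigl(\eps^{-3}L\log(\eps^{-3}L/S)\bigr)$. This fills in the transition near the sample-only threshold.

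\begin{remark}
The one sample in (i) is necessary, by the following argument from \cite[Appendix~C]{JTWZ26}. Run an algorithm with no samples and finitely many queries, reporting a sale only at price zero. For small enough $a>0$, with probability close to one it neither queries nor outputs a price in $(0,a]$. On the uniform distribution over $[0,a]$ it then behaves identically and earns nothing.
\end{remark}

\subsection{Technical Overview}

We keep three ideas of \cite{JTWZ26}: a grid of prices with equally spaced reciprocals, searched in dyadic groups; a shortlist with one empirical maximizer per price bin; and hard instances that add small tents to the equal-revenue distribution. The rest is replaced as follows.

\paragraph{Query upper bounds.}
A walk that doubles the price after a sale and halves it otherwise finds $r^*$ up to a constant factor (Lemma~\ref{lem:scale}). After that, additive accuracy suffices. This removes noisy binary search \cite{GP24}, the threshold index, and the quasi-MHR localization step. A knockout tournament (Lemma~\ref{lem:knockout}) takes the place of both versions of Median Elimination \cite{EMM06}.

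The main saving is for the MHR family. The original proof builds an unbiased estimator of log-revenue, adapts the optimal convex optimization algorithm of \cite{CRTA26} to it, and amplifies the confidence. It treats the regular family by a separate search. We handle both with a three-point search that refines its estimates until it can cut off a quarter of the interval (Lemma~\ref{lem:search}). The search makes $O(\log(1/\eps))$ cuts, but it does not pay this factor. By convexity, the suboptimality of successive cut points \emph{on the same side} falls geometrically, so the costs form two geometric series.

\paragraph{Sample upper bounds.}
With a Poisson number of samples, the empirical sale probability is a Poisson process in the quantile. One application of Ville's inequality keeps its error below a line (Lemma~\ref{lem:line}). Different choices of the line give all the sample bounds. We need no DKW inequality, no empirical quantile cutoff, and no summation over ranges of the revenue loss.

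\paragraph{Lower bounds.}
Each hard distribution changes a base density by a factor $1\pm O(\kappa)$ on one interval of mass $\mu$. A sample then carries information $O(\kappa^2\mu)$, and a query in that interval carries $O(\kappa^2\mu^2)$ divided by the variance of its outcome (Lemma~\ref{lem:info}). This replaces the separate divergence calculations for the four families.

\subsection{Further Related Works}

\paragraph{Samples and pricing queries.}
The sample complexity was known up to logarithmic factors from \cite{DRY15,HMR18,FJ25}. Pricing queries were studied with additive error in \cite{LSTW23}, and with multiplicative error and one sample in \cite{TWZ26}, the first version of \cite{JTWZ26}. Our pair of hard regular distributions is a variant of the pair in \cite[Theorem~4.8]{HMR18}.

\paragraph{Origins of the tools.}
The walk is the up-and-down method of Dixon and Mood \cite{DM48}. Knockout tournaments whose later rounds are more accurate appear in \cite{FRPU94,FOPS17}, and our schedule is that of \cite{EMM06}. Line-crossing inequalities are classical; see \cite{HRMS20}. The change-of-measure argument follows \cite{MT04}.

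The three-point search, including its certificate of near-optimality, is adapted from Agarwal, Foster, Hsu, Kakade, and Rakhlin \cite{AFHKR11}, whose analysis loses logarithmic factors. Carpentier, Rouyer, Tsybakov, and Akhavan \cite{CRTA26} first removed those factors for one-dimensional optimization, using a different, multiscale algorithm. Like them, we give coarser estimates smaller failure probabilities. Our addition is the side-by-side accounting of the cuts. See \cite{BBJ26} for instance-dependent results in one dimension.

\section{Preliminaries}

\subsection{Probability and Distribution}\label{sec:prob}

Let $Q(p)=\Pr[v\ge p]$, $F(p)=1-Q(p)$, and $H(p)=-\log Q(p)$. Atoms are allowed, and $H$ and $1/Q$ equal $+\infty$ where $Q=0$. Since $Q$ is left-continuous and nonincreasing, $R(p)=pQ(p)$ attains its maximum on every compact interval. As usual $r^*<\infty$. We assume $r^*>0$, since otherwise every price is good.

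\begin{definition}
A distribution is \emph{MHR} if $H$ is convex, and \emph{regular} if $1/Q$ is convex. It is \emph{quasi-MHR} if $H(p)/p$ is nondecreasing, and \emph{quasi-regular} if $(1/Q(p)-1)/p$ is nondecreasing.
\end{definition}

These are the families of \cite{JTWZ26,FJ25}. In particular, regularity is the same as concavity of the revenue-quantile curve: the map $(q,r)\mapsto(r/q,1/q)$ preserves segments and takes the region under that curve to the epigraph of $1/Q$. MHR implies regular and quasi-MHR, and each of these implies quasi-regular.

We often use the inverse price $x=1/p$ and the inverse revenue
\[
 g(x)=\frac1{R(1/x)}=\frac{x}{Q(1/x)}.
\]
Quasi-regularity says exactly that $g(x)-x$ is nonincreasing. For a regular distribution $g$ is convex, being the perspective of $1/Q$.

We use the following standard inequalities \cite{BLM13,HRMS20}.
\begin{itemize}[itemsep=0pt]
\item \emph{Bernstein.} The average of $n$ i.i.d.\ variables in $[0,P]$ with variance at most $V$ misses its mean by more than $\eta$ with probability at most $2\exp(-n\eta^2/(2V+2P\eta/3))$.
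\item \emph{Azuma--Hoeffding.} If each of $n$ events has probability at most $\theta$ given the past, more than $(\theta+t)n$ of them occur with probability at most $e^{-2nt^2}$.
\item \emph{Ville.} A nonnegative right-continuous martingale started at $1$ ever reaches $1/\alpha$ with probability at most $\alpha$.
\end{itemize}

\subsection{Single-Buyer Revenue Maximization}

The following elementary facts are all that we need about revenue curves. Versions of them appear in \cite{HMR18,FJ25,JTWZ26}.

\begin{lemma}\label{lem:structure}
Let $F$ be quasi-regular.
\begin{enumerate}[label=\textnormal{(\alph*)},itemsep=0pt]
\item If $0<p'\le p$, then $R(p')\ge R(p)-(r^*)^2(1/p'-1/p)$.
\item We have $Q(p)\le r^*/p$ for all $p>0$, and $F(p)\le p/(p+r^*)$ for $p<r^*$.
\item If $F$ is quasi-MHR, some $p^*\in[r^*,er^*]$ has $R(p^*)=r^*$.
\item If $F$ is MHR, then $\log R$ is concave and $\log\dfrac{r^*}{R(p)}\ge\dfrac{(p-p^*)^2}{2\max\{p,p^*\}^2}$.
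\end{enumerate}
\end{lemma}

\begin{proof}
If $R(p)>0$, quasi-regularity gives $1/R(p')-1/R(p)\le1/p'-1/p$. Multiplying by $R(p)R(p')\le(r^*)^2$ proves (a). Now fix $p'<r^*$ and let $R(p)$ approach $r^*$. Eventually $p>p'$, so $1/R(p')\le1/r^*+1/p'$. This is the second claim of (b), and the first is the definition of $r^*$.

For (c), suppose $1<H(p)<\infty$. The price $p'=p/H(p)$ has $H(p')\le1$, so $R(p')\ge p/(eH(p))\ge pe^{-H(p)}=R(p)$. Hence only prices with $Q\ge1/e$ matter, and these are at most $er^*$. A maximizer therefore exists, and $p^*\ge R(p^*)$.

For (d), the function $-\log R(p)=H(p)-\log p$ is minimized at $p^*$. Between $p$ and $p^*$ it is strongly convex with modulus $\max\{p,p^*\}^{-2}$, because $-\log$ is.
\end{proof}

\subsection{Information Theory}

Let $S$ and $T$ count an algorithm's samples and queries, and let $T(J)$ count its queries at prices in $J$. A subscript $i$ refers to the distribution $F_i$.

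\begin{lemma}\label{lem:info}
Suppose that $dF_0/dF_1$ equals $1$ outside an interval $J$ and is within $\kappa$ of $1$ on $J$. Let $\mu$ be the common mass of $J$, and put
\[
 d_{\rm s}=\kappa^2\mu,\qquad
 d_{\rm q}=\min\Bigl\{d_{\rm s},\ \sup_{p\in J}\frac{\kappa^2\mu^2}{Q_1(p)(1-Q_1(p))}\Bigr\}.
\]
Suppose that an algorithm outputs a price good for $F_1$ with probability at least $1-\delta\ge3/4$ under $F_1$, and with probability at most $1/2$ under $F_0$. Then
\[
 d_{\rm s}\,\E_0[S]+d_{\rm q}\,\E_0[T(J)]\ge L/16 .
\]
\end{lemma}

\begin{proof}
KL divergence is at most $\chi^2$ divergence, so a sample has KL divergence at most $\int(dF_0/dF_1-1)^2\,dF_1\le d_{\rm s}$. A query outside $J$ has the same law under both distributions. For $p\in J$ we have $|Q_0(p)-Q_1(p)|\le\kappa\mu$. The $\chi^2$ bound for Bernoulli variables and data processing then bound the divergence of that query by $d_{\rm q}$.

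By the chain rule, the divergence between the two transcripts is at most the left side of the claim. (For a random stopping time, truncate and pass to the limit.) By data processing it is at least the divergence between Bernoulli variables with means $1/2$ and $1-\delta$, which is $\frac12\log\frac1{4\delta(1-\delta)}$. This is at least $L/16$, since $4\delta^{7/8}(1-\delta)$ is increasing on $(0,1/4]$ and less than $1$ at $1/4$.
\end{proof}

\section{Quasi-Regular Distributions}

This section proves the first row of Theorem~\ref{thm:main} and sets up tools for the other rows. In all upper bounds it suffices to achieve relative loss $O(\eps)$ with failure probability $O(\delta)$, because shrinking $\eps$ and $\delta$ by constant factors changes the budgets by constant factors. For the same reason we assume there that $1/\eps\ge64$ is a power of two and that $k\le1/\eps$ is an integer. Every procedure has a fixed budget, which holds even if an earlier step has failed.

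\subsection{Query Complexity Upper Bound with a Single Sample}

\begin{theorem}\label{thm:qr-query}
One sample and $O(\eps^{-3}L\log(1/\eps))$ queries suffice for quasi-regular distributions.
\end{theorem}

\subsubsection{Step 1: Finding the Scale}

\begin{lemma}\label{lem:scale}
For quasi-regular $F$, one sample and $O(L)$ queries produce a number $\rho$ that lies in $(r^*/32,\,32r^*)$ with probability at least $1-3\delta$.
\end{lemma}

\begin{proof}
Let $n$ be the least odd integer above $100L$, and let $u_1$ be the sample. For $t=1,\dots,n$, query $u_t$, and set $u_{t+1}=2u_t$ after a sale and $u_{t+1}=u_t/2$ otherwise. Return the median of $u_1,\dots,u_n$.

Put $y_t=|\log_2(u_t/r^*)|$. By Lemma~\ref{lem:structure}(b), $y_1\le\log_2(1/\delta)<n/10$ except with probability $2\delta$. Call step $t$ \emph{wrong} if $y_t\ge3$ and the step moves away from $r^*$. By the same bounds, each step is wrong with conditional probability at most $1/8$. So at most $n/5$ steps are wrong, except with probability $e^{-2n(3/40)^2}\le\delta$.

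A wrong step raises the potential $(y_t-4)_+$ by at most $1$. Any other step does not raise it, and lowers it by $1$ if $y_t\ge5$. Hence the number of $t\le n$ with $y_t\ge5$ is at most $y_1+2n/5<n/2$. More than half of the prices lie in $(r^*/32,32r^*)$, and so does their median.
\end{proof}

All our algorithms run this procedure and then measure prices in units of $\rho/32$. Those that make no queries simulate it with $O(L)$ extra samples. Thus in every upper bound we may assume
\begin{equation}\label{eq:norm}
 1<r^*<A,\qquad A=1024.
\end{equation}
Prices below $1$ can now be ignored, and an additive loss of $O(\eps)$ is acceptable.

Let $P\ge1$. The revenue from one query at a price $p\le P$ lies in $[0,P]$ and has variance at most $pR(p)\le AP$. By Bernstein's inequality, for $\eta\le1$ and $\alpha\le1/2$,
\begin{equation}\label{eq:est}
 O\bigl(P\eta^{-2}\log(1/\alpha)\bigr)\text{ queries estimate $R(p)$ within $\eta$, except with probability $\alpha$.}
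\end{equation}

\subsubsection{Step 2: Selecting from a List of Prices}

\begin{lemma}\label{lem:knockout}
Assume \eqref{eq:norm} and let $P\ge1$. Given $m$ prices, each at most $P$, we can use $O(mP\eps^{-2}L)$ queries to select one whose revenue is within $6\eps$ of the best of them, with probability at least $1-2\delta$.
\end{lemma}

\begin{proof}
Play a knockout tournament, with a bye when the number of survivors is odd. In round $j\ge1$, estimate each paired price afresh with accuracy $\eps(3/4)^j$ and failure probability $\delta2^{-j}$. The larger estimate in each pair advances.

Only the match of the best survivor matters. Except with probability $2\delta2^{-j}$, the best surviving revenue drops by at most $2\eps(3/4)^j$ in round $j$. These bounds sum to $2\delta$ and $6\eps$. At most $4m/2^j$ prices play in round $j$, so by \eqref{eq:est} the cost is
$O\bigl(mP\eps^{-2}\sum_j(8/9)^j(L+j)\bigr)=O(mP\eps^{-2}L)$.
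\end{proof}

\subsubsection{Step 3: Searching the Reciprocal Grid}

Let $p_i=1/(i\eps)$ for $1\le i\le1/\eps$. These prices decrease from $1/\eps$ to $1$. By Lemma~\ref{lem:structure}(a),
\begin{equation}\label{eq:round}
 \text{rounding any price $p\ge1$ down to this grid loses at most $A^2\eps$ in revenue.}
\end{equation}

\begin{lemma}\label{lem:high}
For quasi-regular $F$ satisfying \eqref{eq:norm}, $O(\eps^{-3}L\log(2k))$ queries find one of $p_1,\dots,p_k$ with revenue at least $\sup_{p\ge p_k}R(p)-O(\eps)$, with probability $1-O(\delta)$.
\end{lemma}

\begin{proof}
Group the indices $i\le k$ into the ranges $2^j\le i<2^{j+1}$. Group $j$ has at most $2^j$ prices, each at most $1/(2^j\eps)$, so Lemma~\ref{lem:knockout} selects a winner from it with $O(\eps^{-3}L)$ queries. Apply that lemma once more to the at most $\log_2(2k)$ winners, with $P=1/\eps$. Only two tournaments need to succeed: the last one, and the one containing the best of $p_1,\dots,p_k$. Now use \eqref{eq:round}.
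\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qr-query}]
Take $k=1/\eps$ in Lemma~\ref{lem:high}, so that $p_k=1$.
\end{proof}

\subsection{Sample Complexity and Tradeoff Upper Bounds}

\begin{theorem}\label{thm:qr-sample}
For quasi-regular distributions, $O(\eps^{-3}L/k)$ samples and $O(\eps^{-3}L\log(2k))$ queries suffice. For $k=1$ no queries are needed.
\end{theorem}

Draw $N\sim\mathrm{Poisson}(n)$ samples $v_1,\dots,v_N$, and define
\[
 \widehat Q(p)=\frac{\#\{i:v_i\ge p\}}n,\qquad \widehat R(p)=p\widehat Q(p),\qquad D(p)=\widehat Q(p)-Q(p),
\]
with $Q(\infty)=D(\infty)=0$. Like $R$, the function $\widehat R$ has a maximizer on every compact interval.

\begin{lemma}\label{lem:line}
Fix any $F$, an anchor $v\in[0,\infty]$, a slope $\lambda\in(0,1]$, and an offset $\beta>0$. Let $n=L/(\lambda\beta)$. With probability at least $1-4\delta$,
\[
 |D(p)-D(v)|\le\lambda|Q(p)-Q(v)|+\beta\qquad\text{for all }p.
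\]
\end{lemma}

\begin{proof}
Let $\Pi$ be a Poisson process of rate $n$ and let $\theta=\pm\lambda$. The process $\exp(\theta\Pi(t)-nt(e^\theta-1))$ is a martingale, and $e^\theta-1\le\theta+\lambda^2$. By Ville's inequality, except with probability $\delta$ we have $\theta(\Pi(t)-nt)\le nt\lambda^2+L$ for all $t$. Using both signs gives $|\Pi(t)/n-t|\le\lambda t+\beta$ for all $t$, except with probability $2\delta$. The same bound then holds for left limits.

Generate the samples by applying $u\mapsto\sup\{p:Q(p)\ge u\}$ to the points of a rate-$n$ Poisson process on $(0,1)$. Then $n\widehat Q(p)$ counts the points in $(0,Q(p)]$. Counted from $Q(v)$, forwards or backwards, these points again form a Poisson process. Apply the bound in each direction.
\end{proof}

We always take $\beta\le\eps$, so $n\ge64L$. To enforce a fixed budget, the algorithm gives up if $N>2n$. By the Chernoff bound this has probability at most $(e/4)^n\le\delta$. The samples are drawn before any query and set aside until Lemma~\ref{lem:scale} has fixed the unit, so they are independent of that unit.

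\begin{proof}[Proof of Theorem~\ref{thm:qr-sample}]
Apply Lemma~\ref{lem:line} with $v=\infty$, $\lambda=\eps$, and $\beta=k\eps^2$, so that $n=\eps^{-3}L/k$. For every $p\le p_k$,
\[
 |\widehat R(p)-R(p)|\le\eps R(p)+p_k\beta\le(A+1)\eps .
\]
Hence a maximizer of $\widehat R$ on $[1,p_k]$ is within $O(\eps)$ of the best price in that range. If $k=1$, output it; by \eqref{eq:round} the range contains a price within $O(\eps)$ of optimal. Otherwise let Lemma~\ref{lem:knockout}, with $P=1/\eps$, choose between it and the price from Lemma~\ref{lem:high}.
\end{proof}

\subsection{Lower Bounds}

\begin{theorem}\label{thm:qr-lb}
Let $\eps\le1/128$. On some quasi-regular distribution, a PAC algorithm needs $\Omega(\eps^{-3}L/k)$ samples or $\Omega(\eps^{-3}L\log(2k))$ queries in expectation.
\end{theorem}

Let $F_0$ be the equal-revenue distribution, $Q_0(p)=\min\{1,1/p\}$. We also allow its truncation at $e$, which sets $Q_0(p)=0$ for $p>e$. A \emph{tent} has a center $z$ and a half-width $w\le z/2$. We require that $z+w\le3/4$, that $z-w\ge1/2$ in the truncated case, and that its slope $\sigma=2\eps z/w$ is at most $1/4$. The tent changes the sale probability at price $1/x$, for $|x-z|<w$, from $x$ to
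\[
 q(x)=x+\sigma\tau(x),\qquad \tau(x)=w-|x-z|.
\]
This multiplies the density by $1\pm\sigma$ on the price interval $J=\{p:|1/p-z|<w\}$ and changes nothing else. The new revenue is $1+2\eps$ at $1/z$, at most $1+4\eps$ on $J$, and at most $1$ elsewhere. Since $(1-\eps)(1+2\eps)>1$, all good prices lie in $J$.

\begin{lemma}\label{lem:tents}
Let $F_1,\dots,F_m$ each add one tent to $F_0$, with common half-width $w$, centers $z_1<\dots<z_m$, and disjoint intervals $J_i$. An algorithm that is PAC on these distributions satisfies
\[
 \E_0[S]=\Omega\Bigl(\frac{wL}{\eps^2z_m^2}\Bigr)\qquad\text{or}\qquad
 \E_0[T]=\Omega\Bigl(\frac L{\eps^2}\sum_{i=2}^m\frac1{z_i}\Bigr).
\]
\end{lemma}

\begin{proof}
Under $F_0$, the output lies in $J_i$ with probability above $1/2$ for at most one $i$. For every other $i$, Lemma~\ref{lem:info} applies with $\kappa=4\eps z_i/w$ and $\mu=2w$. Since $Q_i\in[z_i/2,3/4]$ on $J_i$, we get $d_{\rm s}=O(\eps^2z_i^2/w)$ and $d_{\rm q}=O(\eps^2z_i)$. If $d_{\rm s}\E_0[S]\ge L/32$ for some such $i$, the first alternative holds. Otherwise $\E_0[T(J_i)]=\Omega(L/(\eps^2z_i))$ for all of them. Sum these bounds, and note that the omitted term is at most the one for $i=1$.
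\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qr-lb}]
For $k\le10^4$ the claim follows from the bound for regular distributions (Theorem~\ref{thm:reg-lb}). Otherwise use the untruncated base, with
\[
 m=\lceil\sqrt k\rceil,\qquad w=8\eps,\qquad z_i=2iw .
\]
Since $\eps\le1/k$, we have $z_m+w\le48/\sqrt k\le1/2$. Tent $i$ has slope $\sigma=4i\eps$, and on its support $x\ge iw=2\sigma$. In particular $\sigma\le1/4$ and $w\le x$. On each half of the support, the inverse revenue $g=x/q$ satisfies
\[
 g'=\frac{\sigma(\tau-x\tau')}{q^2}\le\frac{\sigma(w+x)}{x^2}\le\frac{2\sigma}x\le1 .
\]
Elsewhere $g(x)=\max\{1,x\}$. As $g$ is continuous, $g(x)-x$ is nonincreasing, so $F_0,\dots,F_m$ are quasi-regular. Lemma~\ref{lem:tents} gives $\Omega(\eps^{-3}L/m^2)$ samples or $\Omega(\eps^{-3}L\sum_{i=2}^m1/i)$ queries, as claimed.
\end{proof}

\section{Regular Distributions}

The sample-only bound is inherited from Theorem~\ref{thm:qr-sample}. For this family, and for the MHR family, part (iii) of Theorem~\ref{thm:main} follows from part (i). It remains to prove (i) and (iv).

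\subsection{Query Complexity Upper Bound with a Single Sample}

\begin{theorem}\label{thm:reg-query}
One sample and $O(\eps^{-3}L)$ queries suffice for regular distributions.
\end{theorem}

\begin{lemma}\label{lem:search}
Let $F$ be regular and satisfy \eqref{eq:norm}, and let $P\ge1$. Then $O(P\eps^{-2}L)$ queries find a price with revenue at least $\max_{[1,P]}R-O(\eps)$, with probability $1-O(\delta)$.
\end{lemma}

\begin{proof}
Let $f(x)=R(1/x)=1/g(x)$, let $x^*$ maximize $f$ on $[1/P,1]$, and put $h=g-g(x^*)$. On this interval $h$ is convex, nonnegative, and zero at $x^*$. So $f$ is nondecreasing to the left of $x^*$ and nonincreasing to its right. Also $f(1)\ge1/2$ by Lemma~\ref{lem:structure}(b). Hence
\begin{equation}\label{eq:shape}
 f\ge\tfrac12\ \text{ on }[x^*,1],\qquad f(x^*)-f(x)\le A^2h(x)\ \text{ on }[1/P,1].
\end{equation}

\paragraph{The algorithm.}
Start with $[a,b]=[1/P,1]$ and repeat the following \emph{epoch}.
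\begin{enumerate}[itemsep=0pt]
\item If $b-a\le\eps$, return the price $1/b$. Otherwise let $z_j=a+j(b-a)/4$ for $j=1,2,3$.
\item For $\eta=\frac1{64},\frac1{128},\dots,\eps$, run a \emph{test}. Compute fresh estimates $\hat f_j$ of $f(z_j)$, each with accuracy $\eta$ and failure probability $\delta\eps/\eta$. If $\hat f_1<\max\{\hat f_2,\frac12\}-3\eta$, \emph{cut} at $z_1$ by setting $a=z_1$. Otherwise, if $\hat f_3<\hat f_2-3\eta$, cut at $z_3$ by setting $b=z_3$. A cut ends the epoch.
\item If no test cuts, return the price $1/z_2$.
\end{enumerate}
Give a test the \emph{weight} $\eps/\eta$. It fails with probability at most $3\delta$ times its weight. By \eqref{eq:est} it costs $O(P\eps^{-2}L)$ times its weight, because $(\eps/\eta)\log(\eta/(\eps\delta))\le1+L$. We will show that, as long as all estimates are accurate, the total weight is at most an absolute constant $W$.

Make the algorithm give up just before its total weight would exceed $W$. Then it always makes $O(P\eps^{-2}L)$ queries. With probability at least $1-3W\delta$ all its estimates are accurate, in which case it never gives up. From now on assume that the estimates are accurate.

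\paragraph{Cuts are safe.}
A cut at $z_1$ implies $f(z_1)<\max\{f(z_2),\frac12\}-\eta$, which forces $z_1<x^*$. A cut at $z_3$ implies $f(z_3)<f(z_2)-\eta$, which forces $z_3>x^*$. So $x^*$ stays in $[a,b]$. By \eqref{eq:shape}, every cut point $z$ has $h(z)\ge\eps/A^2$.

\paragraph{A test that does not cut certifies all three points.}
In such a test,
\[
 f(z_1)\ge\max\{f(z_2),\tfrac12\}-5\eta,\qquad f(z_3)\ge f(z_2)-5\eta .
\]
Moreover $f(z_2)\ge f(z_1)$ if $z_2\le x^*$, and $f(z_2)\ge\frac12$ otherwise. All three values are therefore at least $\frac12-10\eta\ge\frac14$. Taking reciprocals gives $h(z_1),h(z_3)\le h(z_2)+80\eta$. The point $x^*$ is within two quarter-lengths of $z_2$. Extrapolating the convex function $h$ from the opposite side of $z_2$ gives $0=h(x^*)\ge h(z_2)-160\eta$. Thus
\begin{equation}\label{eq:cert}
 h(z_j)\le240\eta\qquad(j=1,2,3).
\end{equation}
This proves correctness. If step 3 returns, then $h(z_2)\le240\eps$. If step 1 returns, then $h(b)\le b-x^*\le\eps$ by quasi-regularity. In both cases \eqref{eq:shape} bounds the loss by $O(\eps)$.

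\paragraph{The total weight is bounded.}
When we cut at $z_1$, that point lies at least a quarter of the way from $a$ to $x^*$. So $h(z_1)\le\frac34h(a)$ by convexity, and $a$ is the previous left cut point if there is one. The same holds on the right. At any time, therefore, the $i$-th most recent cut point $z$ on a given side satisfies
\[
 h(z)\ge(4/3)^{i-1}\eps/A^2 .
\]
Suppose that this cut was made at accuracy $\eta<1/64$. The preceding test did not cut, so $h(z)\le480\eta$ by \eqref{eq:cert}. The weights double within an epoch, so this epoch has total weight at most
\[
 2\eps/\eta\le960A^2(3/4)^{i-1}.
\]
Summed over $i$ and over both sides, this is $O(1)$. An epoch that cuts in its first test has weight $64\eps$, and there are at most $1+\log_{4/3}(1/\eps)$ cuts, so these epochs also contribute $O(1)$. Finally, the current epoch has weight at most $2$, even if it runs to its end.
\end{proof}

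\begin{proof}[Proof of Theorem~\ref{thm:reg-query}]
Apply Lemma~\ref{lem:search} with $P=1/\eps$, and use \eqref{eq:round}.
\end{proof}

\subsection{Lower Bounds}

\begin{theorem}\label{thm:reg-lb}
Let $\eps\le1/48$. On some regular distribution, a PAC algorithm needs $\Omega(\eps^{-3}L)$ samples or $\Omega(\eps^{-3}L)$ queries in expectation.
\end{theorem}

\begin{proof}
Put $w=5\eps$, and define two regular distributions by the convex functions
\[
 1/Q_0(p)=1+p,\qquad 1/Q_1(p)=1+p+2w(p-1/w)_+ .
\]
Their inverse revenues are $g_0(x)=1+x$ and $g_1(x)=1+w+|x-w|$. A good price $1/x$ has $x<2\eps$ under $F_0$, and $|x-w|\le(1+w)\eps/(1-\eps)<2\eps$ under $F_1$. So no price is good for both.

The distributions differ only on $J=(1/w,\infty)$, which has mass at most $w$. There $Q_0/Q_1\in[1,1+2w]$, so $dF_0/dF_1=(Q_0/Q_1)^2/(1+2w)$ is within $2w$ of $1$. Lemma~\ref{lem:info} applies with $d_{\rm q}\le d_{\rm s}\le4w^3$.
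\end{proof}

\section{Quasi-MHR Distributions}

In the upper bounds of this section and the next, $P=3A$ is an absolute constant. By \eqref{eq:norm} and Lemma~\ref{lem:structure}(c), an optimal price $p^*$ lies in $[1,P]$.

\subsection{Query Complexity Upper Bound with a Single Sample}

\begin{theorem}
One sample and $O(\eps^{-3}L)$ queries suffice for quasi-MHR distributions.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:knockout} to the at most $1/\eps$ grid prices $p_i\le P$, and use \eqref{eq:round}.
\end{proof}

\subsection{Sample Complexity and Tradeoff Upper Bounds}

\begin{theorem}\label{thm:qm-tradeoff}
For quasi-MHR distributions, $O(\eps^{-2}L/k)$ samples and $O(k\eps^{-2}L)$ queries suffice. For $k=1$ no queries are needed.
\end{theorem}

The point is that nearby prices have nearly the same empirical error.

\begin{lemma}\label{lem:local}
Let $0<\lambda\le1/2$ and $n=L/(\lambda\eps)$. With probability at least $1-8\delta$, every $p\in[1,P]$ with $\widehat R(p)\ge\widehat R(p^*)$ satisfies
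\[
 r^*-R(p)\le4\lambda|p-p^*|+4P\eps .
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:line} with $\beta=\eps$ at the anchors $\infty$ and $p^*$. The first gives $|D(p^*)|\le\lambda+\eps$. Let $\Delta=r^*-R(p)$. Since $p\,(Q(p^*)-Q(p))=\Delta+(p-p^*)Q(p^*)$, the second gives
\[
 p\,|D(p)-D(p^*)|\le\lambda(\Delta+|p-p^*|)+P\eps .
\]
If $\widehat R(p)\ge\widehat R(p^*)$, then
\[
 \Delta\le(p-p^*)D(p^*)+p\,(D(p)-D(p^*))\le\lambda\Delta+2\lambda|p-p^*|+2P\eps .
\]
Rearrange, using $\lambda\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qm-tradeoff}]
Take $\lambda=k\eps/2$, so that $n=2\eps^{-2}L/k$. Split $[1,P]$ into $k$ closed bins of equal length and choose a maximizer of $\widehat R$ in each. In a bin containing $p^*$, the chosen price is within $P/k$ of $p^*$, so it loses at most $6P\eps$ by Lemma~\ref{lem:local}. If $k=1$, output it. Otherwise select among the $k$ candidates by Lemma~\ref{lem:knockout}.
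\end{proof}

\subsection{Lower Bounds}

\begin{theorem}
Let $\eps\le1/128$. On some quasi-MHR distribution, a PAC algorithm needs $\Omega(\eps^{-2}L/k)$ samples or $\Omega(k\eps^{-2}L)$ queries in expectation.
\end{theorem}

\begin{proof}
Use the base truncated at $e$. It is quasi-MHR because $(\log p)/p$ increases on $[1,e]$. Let $m=\max\{2,\lfloor k/48\rfloor\}$, so that $m=\Theta(k)$ and $m\le1/(48\eps)$. Tile the range $x\in[1/2,3/4]$ with $m$ tents of half-width $w=1/(8m)$. Their slopes satisfy $\sigma\le12m\eps\le1/4$.

On a tent, $H(p)/p=-x\log q(x)$, and we need this to be nonincreasing in $x$. There $q\ge1/2$, $q'\ge3/4$, and $q/x\le1+4\eps\le33/32$. So the derivative is
\[
 -\log q-\frac{xq'}q\le\log2-\frac8{11}<0 .
\]
Each perturbation joins the base continuously, so all $m$ distributions are quasi-MHR. Lemma~\ref{lem:tents} gives $\Omega(\eps^{-2}L/m)$ samples or $\Omega((m-1)\eps^{-2}L)$ queries.
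\end{proof}

\section{MHR Distributions}

An MHR distribution is both regular and quasi-MHR, so the two preceding sections supply the upper bounds almost directly.

\subsection{Query Complexity Upper Bound with a Single Sample}

\begin{theorem}
One sample and $O(\eps^{-2}L)$ queries suffice for MHR distributions.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:search} with the constant $P=3A$.
\end{proof}

\subsection{Sample Complexity Upper Bound}

\begin{theorem}
For MHR distributions, $O(\eps^{-3/2}L)$ samples and no queries suffice.
\end{theorem}

\begin{proof}
Take $\lambda=\sqrt\eps$ in Lemma~\ref{lem:local}, and output a maximizer $p$ of $\widehat R$ on $[1,P]$. Let $\Delta=r^*-R(p)$ and $y=(p-p^*)^2/(2P^2)\le1/2$. Lemma~\ref{lem:structure}(d) gives $\Delta\ge1-e^{-y}\ge y/2$, that is, $|p-p^*|\le2P\sqrt\Delta$. Hence $\Delta\le8P\sqrt{\eps\Delta}+4P\eps$, and so $\Delta=O(\eps)$.
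\end{proof}

\subsection{Lower Bounds}

\begin{theorem}
Let $\eps\le1/128$. On some MHR distribution, a PAC algorithm needs $\Omega(\eps^{-3/2}L)$ samples or $\Omega(\eps^{-2}L)$ queries in expectation.
\end{theorem}

\begin{proof}
Put $w=5\sqrt\eps<1/2$, and define two MHR distributions by the convex functions
\[
 H_0(p)=p+2w(p-1)_+,\qquad H_1(p)=p+w(p-1+w)_++w(p-1-w)_+ .
\]
They agree outside $J=(1-w,1+w)$. On $J$ the hazard rate $H_0'$ is $1$ and then $1+2w$, while $H_1'=1+w$. The optimal price is where the hazard rate crosses $1/p$. It is $1$ for $F_0$ and $1/(1+w)$ for $F_1$.

By Lemma~\ref{lem:structure}(d), the good prices of each distribution form an interval. If these intervals met, they would share a point between the two optimal prices. By the same lemma, that point would be within $\sqrt{2\log(1/(1-\eps))}\le\frac32\sqrt\eps$ of each of them. But the optimal prices are $w/(1+w)>3\sqrt\eps$ apart. So no price is good for both.

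On $J$ we have $0\le H_1-H_0\le w^2$, so $dF_0/dF_1=(H_0'/H_1')\,e^{H_1-H_0}=1+O(w)$. The mass of $J$ is $O(w)$, and $Q_1\in[e^{-2},e^{-1/2}]$ on $J$. Lemma~\ref{lem:info} applies with $d_{\rm s}=O(w^3)$ and $d_{\rm q}=O(w^4)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
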